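\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Finite generation for $(p,q,n)$-dipoles]{A short proof of finite generation for the genus $g$ $(p,q,n)$-dipole series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bdot}{{\bullet}}
\newcommand{\wdot}{{\circ}}
\newcommand{\ord}{\widetilde}

\begin{document}

\begin{abstract}
A $(p,q,n)$-dipole is a loopless two-vertex map with $n$ edges, two of which are marked and lie $p$ steps apart around one vertex and $q$ steps apart around the other. Jackson and Sloss showed that a refined generating series for these maps is determined by two join-cut equations, and that its genus $g$ part can be computed recursively as a finite linear combination of explicit sums over compositions of binary strings.

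We give a short, self-contained proof. Both equations are cases of one identity for permutations, the sums over compositions are geometric series, and finiteness comes from deleting faces of degree two. The proof also gives a non-recursive formula in every genus, non-negative coefficients, and explicit bounds on the generating set.
\end{abstract}

\maketitle

\section{Introduction}

A loopless map with two vertices is a pair of cyclic orders on one set of edges, and its faces are the cycles of a product of two permutations. Statistics that depend only on the cycle type of this product can be studied with characters of the symmetric group. The distances between two marked edges are not of this kind, and counting by these distances is called a \emph{non-central} problem. In this paper we give a simpler proof of the structure theorem of Jackson and Sloss \cite{JS} for this problem.

\subsection{Dipoles with two marked edges}

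Throughout, a \emph{dipole} is a loopless map in an oriented surface with two vertices, one of them the root vertex, and two distinct marked edges, the \emph{root edge} $e_0$ and the \emph{secondary edge} $e_1$. The other edges are \emph{ordinary}. Let $\sigma$ be the counterclockwise cyclic order of the edges at the root vertex, and let $\kappa$ be their \emph{clockwise} order at the other vertex. The marked edges divide these cycles into four regions, numbered as in \cite{JS}:
\[
\sigma=(e_0,\ \text{Region 1},\ e_1,\ \text{Region 2}),\qquad
\kappa=(e_0,\ \text{Region 4},\ e_1,\ \text{Region 3}).
\]
We identify a dipole with the pair $(\sigma,\kappa)$, up to renaming of the ordinary edges. Every edge has the form $\sigma^i(e_0)$, so there are no non-trivial automorphisms.

\begin{defn}[$(p,q,n)$-dipole]
A $(p,q,n)$-dipole has $n$ edges, of which $p-1$ lie in Region~1 and $q-1$ lie in Region~3. The $(p,q,n)$-dipole series is $\Phi=\sum_D r^ps^qt^nu^{2g}$, summed over all dipoles $D$, where $g$ is the genus of $D$.
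\end{defn}

\subsection{Earlier work}

The problem comes from the work of Constable \textit{et al.} \cite{CFH} on two-point functions in Yang-Mills theory, where it is treated for large $n$. Visentin and Wieler \cite{VW} solved it exactly in genus one and two. Jackson and Sloss \cite{JS2} solved the case $q=n-1$ in all genera with generalized characters.

The main result of \cite{JS} (see also \cite{Sloss}) concerns a refinement $\Gamma$ of $\Phi$, and has three parts.

\noindent\textbf{(1)} Two join-cut equations determine $\Gamma$ \cite[Lemma 2.6, Theorem 2.7]{JS}.

\noindent\textbf{(2)} Certain preimage series $\tau$, attached to the two cut operators, are explicit sums over compositions of binary strings \cite[Theorems 3.10, 3.12]{JS}.

\noindent\textbf{(3)} The genus $g$ part of $\Gamma$ is obtained recursively as a finite linear combination of these series \cite[Section 3]{JS}.

These are Theorems \ref{thm:pde}, \ref{thm:tau} and \ref{thm:finite} below. All the indeterminates of \cite{JS} are retained.

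\subsection{The present approach}

In \cite{JS}, the operators are found from four separate analyses of boundary walks. Differential identities are then proved for auxiliary functions $\phi$, and each formula for $\tau$ is verified by a telescoping calculation. The initial condition is evaluated with characters.

Here all four operators are read from the product $(i\;e)\,\pi\,(j\;e)$. We then replace exponential series by ordinary ones. This turns the functions $\phi$ into monomials, and the formulas for $\tau$ appear on expanding a geometric series, with nothing to cancel. Finally, deleting faces of degree two leaves finitely many dipoles of each genus. This proves finiteness without solving an equation, and supplies the initial condition as well.

The series, the marking of corners, the operators and the functions $\phi$ and $\tau$ are due to Jackson and Sloss, and our tools are also known. The encoding by two full cycles is that of Kwak and Lee \cite{KL}. Edge insertion is credited in \cite{JS} to Kwak and Shim. Expanding a power of an operator as a sum over walks is the transfer-matrix method \cite[Section 4.7]{Stanley}. Collapsing parallel edges is the block-reduction of \cite[Section 3.1, Appendix C]{CFH}, used there and in \cite{Huang} for large $n$; we understand that it also underlies the computations of \cite{VW}. Our contribution is to apply these tools to the fully marked series, where they replace the calculations just described.

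\subsection{Organization of the Paper}

Section \ref{sec:joincut} proves part (1), and Section \ref{sec:genus} proves parts (2) and (3). The rest is not needed for these proofs. Section \ref{sec:torus} works out the torus, and Appendix \ref{app} derives the classical closed form of the initial condition without characters.

\section{Join-cut Operators From One Permutation Identity}
\label{sec:joincut}

\subsection{The marked series}

An ordinary edge has type $a$, $b$, $c$ or $d$ according as it lies in Regions $2$ and $3$, $1$ and $3$, $2$ and $4$, or $1$ and $4$. The same letters denote the numbers of edges of each type, so that
\[
p=b+d+1,\qquad q=a+b+1,\qquad n=a+b+c+d+2 .
\]
Colour $e_0$ and the edges of Region~1 black ($\bdot$), and colour $e_1$ and the edges of Region~2 white ($\wdot$).

Give the corner between $e$ and $\sigma(e)$ at the root vertex the name and colour of $e$. A boundary walk with the face on its left leaves this corner along $e$, returns along $\kappa(e)$, and arrives at the corner $\sigma^{-1}\kappa(e)$. So the faces are the cycles of
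\[
\pi=\sigma^{-1}\kappa ,
\]
where permutations are composed from right to left. Euler's formula becomes
\begin{equation}\label{eq:euler}
2g=\sum_{\text{cycles of }\pi}(\text{length}-1).
\end{equation}

Strings are over $\{\bdot,\wdot\}$. The empty string is $\epsilon$, and a string $S$ has length $\ell(S)$ and letters $S_1,S_2,\ldots$. The \emph{cyclic string} $(S)$ is the multiset of the $\ell(S)$ rotations of $S$. The colours of the cycle of $\pi$ through $e_0$, read from $e_0$, form a string $\bdot R$, and each other cycle gives a cyclic string $(S)$. Record these by the monomial $M(D)=g_{\bdot R}\prod f_{(S)}$ in commuting indeterminates.

\begin{defn}[The marked series]
Let
\[
\Gamma=\sum_D\frac{x^{a+1}}{(a+1)!}\,\frac{y^b}{b!}\,\frac{v^{c+d}}{(c+d)!}\,w^du^{2g}M(D),
\qquad B=\Gamma|_{v=0},\qquad A=B|_{y=0}.
\]
A superscript $(g)$ denotes the coefficient of $u^{2g}$.
\end{defn}

All our series are formal power series in $x,y,v$ whose coefficients are polynomials in the other indeterminates. The \emph{ordinary form} $\ord F$ of a series $F$ is obtained by multiplying the coefficient of $x^iy^jv^k$ by $i!\,j!\,k!$. Let $\langle F\rangle$ be the result of setting every $f_{(S)}$ and $g_{\bdot R}$ to $1$. Comparing exponents gives
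\begin{equation}\label{eq:Phi}
\Phi=rt\,\langle\ord\Gamma\rangle\big|_{x=st,\ y=rst,\ v=t,\ w=r}.
\end{equation}

\subsection{Inserting an edge}

\begin{lemma}\label{lem:insert}
Let $i$ and $j$ be edges, possibly equal. Insert a new edge $e$ directly after $i$ in $\sigma$ and directly after $j$ in $\kappa$. The cycles of $\pi$ avoiding $i$ and $j$ are unchanged, and the others change as follows.

\noindent\textbf{Cut:} If $i$ and $j$ lie in one cycle $(UV)$, where the sequence $U$ runs from $i$ to $j$ and $V$ may be empty, this cycle becomes $(U)(eV)$. The genus is unchanged.

\noindent\textbf{Join:} If they lie in different cycles $(U)$ and $(V)$, where $U$ begins with $i$ and $V$ ends with $j$, these cycles become $(UeV)$. The genus increases by one.
\end{lemma}

\begin{proof}
Regard $e$ as a fixed point of $\sigma$ and $\kappa$. The new cyclic orders are $\sigma\cdot(i\;e)$ and $\kappa\cdot(j\;e)$, so the new face permutation is
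\[
(i\;e)\,\pi\,(j\;e).
\]
The right factor puts $e$ after $j$ in its cycle of $\pi$. The left factor then exchanges the predecessors of $i$ and $e$. This gives the stated cycles, and \eqref{eq:euler} gives the genus.
\end{proof}

The new edge has the colour of $i$, and the old edges keep their colours and types.

\subsection{The two equations}

Put $w_\wdot=1$ and $w_\bdot=w$. Define four linear operators by the following rules, in which $F$ contains no $g$-type indeterminate:
\begin{align*}
C'(g_{\bdot R}F)&=F\sum_{R=PQ,\ P\neq\epsilon}g_{\bdot P}f_{(\bdot Q)},
&J'(g_{\bdot R}F)&=\sum_{(S)}\sum_{T\in(S)}g_{\bdot R\bdot T}\frac{\partial F}{\partial f_{(S)}},\\
C''(g_{\bdot R}F)&=F\sum_{R=QP}w_\theta\, g_{\bdot P}f_{(Q\theta)},
&J''(g_{\bdot R}F)&=\sum_{(S)}\sum_{T\in(S)}w_{T_1}g_{\bdot TT_1R}\frac{\partial F}{\partial f_{(S)}}.
\end{align*}
In $C''$, the letter $\theta$ is the first letter of $P\bdot$. These are the operators of \cite{JS}, written out for root strings beginning with $\bdot$, which are the only ones that occur. The term of $C''$ displayed separately there is our term $P=\epsilon$.

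\begin{thm}\label{thm:pde}
The series $B$ and $\Gamma$ are the unique solutions of
\[
\frac{\partial B}{\partial y}=(C'+u^2J')B,\quad B|_{y=0}=A,
\qquad\text{and}\qquad
\frac{\partial\Gamma}{\partial v}=(C''+u^2J'')\Gamma,\quad \Gamma|_{v=0}=B .
\]
\end{thm}

\begin{proof}
Each equation says that its operator takes the coefficient of $z^m/m!$ to the coefficient of $z^{m+1}/(m+1)!$, where $z$ is $y$ or $v$. This gives uniqueness. To verify the equations, we apply Lemma \ref{lem:insert} and replace edges by their colours. In a join, $\partial/\partial f_{(S)}$ chooses the non-root cycle, and $T\in(S)$ chooses the edge in it.

If $c=d=0$ and $b\geq1$, then $\kappa(e_0)=e_1$ and $e=\sigma(e_0)$ is a $b$-edge. Deleting $e$ shows that these dipoles arise, once each, from the dipoles with $c=d=0$ by the insertions with $i=e_0$ and $j\neq e_0$. The edge $e$ is black, and the two rules read
\[
(\bdot PQ)\mapsto(\bdot P)(\bdot Q),\qquad (\bdot R)(T)\mapsto(\bdot R\bdot T),
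\]
where $P\neq\epsilon$ because $j\neq e_0$. These are the terms of $C'$ and $J'$.

If $c+d\geq1$, then $e=\kappa(e_0)$ is a $c$- or $d$-edge. Deleting $e$ shows that these dipoles arise, once each, from arbitrary dipoles by the insertions with $j=e_0$. Let $\theta$ be the colour of $i$. Then $e$ is a $d$-edge exactly when $\theta=\bdot$, which accounts for a factor $w_\theta$. With the root cycle written so as to \emph{end} at $e_0$, the two rules read
\[
(QP\bdot)\mapsto(P\bdot)(\theta Q),\qquad (T)(R\bdot)\mapsto(T\theta R\bdot),
\]
where $\theta$ is the first letter of $P\bdot$ or of $T$, respectively. Rotating $e_0$ back to the front gives the terms of $C''$ and $J''$.
\end{proof}

\section{The Series in Genus $g$}
\label{sec:genus}

\subsection{The functions $\phi$ as monomials}

For a colour $\theta$ and a string $S$, put
\[
X=\frac{x}{1-xf_{(\wdot)}},\qquad Y=\frac{y}{1-yf_{(\bdot)}},\qquad
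Z_\theta=\frac{v}{1-vw_\theta f_{(\theta)}},\qquad Z_S=\prod_jZ_{S_j}.
\]

\begin{defn}[$\phi_k$ and $\phi_S$]
Let $\phi_k(y)$ and $\phi_S(v)$ be the series whose ordinary forms are $Y^k$ and $Z_S$.
\end{defn}

This agrees with the definition in \cite{JS} by complete symmetric functions, because $\sum_{n\geq i}h_{n-i}(x_1,\ldots,x_i)v^n=\prod_{j=1}^i v/(1-vx_j)$. Passing to the ordinary form commutes with the four operators. It also respects products whose factors share none of the variables $x,y,v$.

\subsection{Preimage series as sums over walks}

\begin{defn}[Preimage series]
Let $\tau_{R,k}$ and $\tau_{R,S}$ be the solutions of
\[
\Big(\frac{\partial}{\partial y}-C'\Big)\tau_{R,k}=g_{\bdot R}\,\phi_k(y),\qquad
\Big(\frac{\partial}{\partial v}-C''\Big)\tau_{R,S}=g_{\bdot R}\,\phi_S(v)
\]
that vanish at $y=0$ and at $v=0$, respectively.
\end{defn}

Let $(z,C)$ be $(y,C')$ or $(v,C'')$. In terms of the coefficients of $z^m/m!$, the equation $(\partial/\partial z-C)H=G$ reads $H_{m+1}=CH_m+G_m$. It therefore has exactly one solution with $H_0=0$, given by
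\begin{equation}\label{eq:geometric}
\ord H=\sum_{m\geq0}z^{m+1}C^m\ord G .
\end{equation}

A \emph{composition} of a string is a factorization $\eta_1\cdots\eta_i$ into any number $i\geq1$ of non-empty strings. Write $\theta_j$ for the first letter of $\eta_j$, and $\eta_i^-$ for $\eta_i$ without its last letter.

\begin{thm}\label{thm:tau}
With sums over compositions, and with $R\neq\epsilon$ in the first formula,
\begin{align}
\tau_{R,k}&=\sum_{\eta_1\cdots\eta_i=R}\phi_{k+i}(y)\;g_{\bdot\eta_1}\prod_{j=2}^if_{(\bdot\eta_j)},\label{eq:tau1}\\
\tau_{R,S}&=\sum_{\eta_1\cdots\eta_i=R\bdot}\phi_{\theta_i\cdots\theta_1S}(v)\;g_{\bdot\eta_i^-}\prod_{j=2}^iw_{\theta_j}f_{(\eta_{j-1}\theta_j)}.\label{eq:tau2}
\end{align}
\end{thm}

\begin{proof}
The cut operators commute with multiplication by $Y^k$ and $Z_S$. By \eqref{eq:geometric}, it suffices to expand $\sum_mz^{m+1}C^mg_{\bdot R}$. This is a sum over weighted walks on strings, in which each step either keeps the current string or shortens it. The factor $z^{m+1}$ supplies one $z$ for each distinct string visited and one for each stationary step. Summing over the number of stationary steps, a visited string contributes $z/(1-z\omega)$, where $\omega$ is the weight of its stationary step.

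For $C'$, represent $g_{\bdot R}$ by $R$. A step removes a suffix $Q$, leaves a non-empty string, and has weight $f_{(\bdot Q)}$. So each visited string contributes $Y$. The non-empty suffixes removed, in the order $\eta_i,\ldots,\eta_2$, and the remainder $\eta_1$ form an arbitrary composition of $R$. This gives \eqref{eq:tau1}.

For $C''$, represent $g_{\bdot R}$ by $R\bdot$. A step removes a prefix $Q$, leaves a non-empty string with first letter $\theta$, and has weight $w_\theta f_{(Q\theta)}$. So a visited string with first letter $\theta$ contributes $Z_\theta$. The non-empty prefixes removed, $\eta_1,\ldots,\eta_{i-1}$, and the remainder $\eta_i$ form an arbitrary composition of $R\bdot$. The $j$th string visited begins with $\theta_j$, which gives \eqref{eq:tau2}.
\end{proof}

\begin{remark}
For $R\neq\epsilon$, the terms of \eqref{eq:tau2} with $\eta_i\neq\bdot$ and with $\eta_i=\bdot$ are the sums called $\zeta_{1,i}$ and $\zeta_{2,i-1}$ in \cite[Theorem 3.12]{JS}. For $R=\epsilon$ we get the remaining case of that theorem, $\tau_{\epsilon,S}=g_\bdot\phi_{\bdot S}$.
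\end{remark}

\subsection{Deleting faces of degree two}

Call an ordinary edge \emph{redundant} if it is a fixed point of $\pi$. A dipole is \emph{reduced} if it has no redundant edge.

\begin{lemma}\label{lem:reduce}
A reduced dipole of genus $g$ has at most $4g$ ordinary edges. Moreover,
\begin{equation}\label{eq:reduced}
\ord\Gamma^{(g)}=\big(1+wf_{(\bdot)}Z_\bdot\big)\sum_E M(E)\,X^{a+1}\,Y^{b}\,Z_\wdot^{\,c}\,(wZ_\bdot)^{d},
\end{equation}
where $E$ runs over the finitely many reduced dipoles of genus $g$, and $a,b,c,d$ count the edges of $E$.
\end{lemma}

\begin{proof}
In a reduced dipole every ordinary edge lies in a cycle of $\pi$ of some length $l\geq2$. Since $l\leq2(l-1)$, the bound follows from \eqref{eq:euler}.

An ordinary edge $e$ is redundant exactly when it directly precedes the same edge $h$ in both $\sigma$ and $\kappa$. Inserting such an edge is the case $i=\sigma^{-1}(h)$, $j=\kappa^{-1}(h)$ of Lemma \ref{lem:insert}. Here $\pi(j)=i$, so this is a cut with $V$ empty. It creates the cycle $(e)$ and changes neither the other cycles nor the genus. Hence deleting all redundant edges of a dipole leaves a reduced dipole $E$ of the same genus. The dipoles that reduce to $E$ are obtained, once each, by inserting a run of $m_h\geq0$ edges before each edge $h$ of $E$, in the same order in $\sigma$ and $\kappa$.

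The edges of a run have type $a$ if $h=e_0$, type $d$ if $h=e_1$, and the type of $h$ otherwise. So there are $a+1$, $b$, $c$ and $d+1$ runs of the four types. Each edge in such a run has weight $xf_{(\wdot)}$, $yf_{(\bdot)}$, $vf_{(\wdot)}$ or $vwf_{(\bdot)}$, respectively. The dipoles that reduce to $E$ therefore contribute
\[
\frac{x^{a+1}y^bv^{c+d}w^d\,M(E)}
{(1-xf_{(\wdot)})^{a+1}(1-yf_{(\bdot)})^{b}(1-vf_{(\wdot)})^{c}(1-vwf_{(\bdot)})^{d+1}},
\]
which is the term of $E$ in \eqref{eq:reduced}.
\end{proof}

Formula \eqref{eq:reduced} already writes $\Gamma^{(g)}$ as a finite sum of products of $\phi$-functions. Its terms with $c=d=0$, without the prefactor, give $\ord B^{(g)}$. Those that also have $b=0$ give the initial condition $\ord A^{(g)}$.

\subsection{The recursion in genus}

Call a series a \emph{scalar} if its ordinary form is a polynomial in $X$, $Y$, $w$ and the $f_{(S)}$ with non-negative integer coefficients. Put $B^{(-1)}=\Gamma^{(-1)}=0$.

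\begin{thm}\label{thm:finite}
Let $g\geq0$. There are scalars $\lambda_{R,k}$, free of $y$, and scalars $\mu_{R,S}$, indexed by $\ell(R)\leq2g$ and $k,\ell(S)\leq4g$, such that
\begin{equation}\label{eq:expand}
\begin{aligned}
J'B^{(g-1)}&=\sum_{R\neq\epsilon,\,k}\lambda_{R,k}\,g_{\bdot R}\,\phi_k(y),\\
J''\Gamma^{(g-1)}+C''B^{(g)}&=\sum_{R,S}\mu_{R,S}\,g_{\bdot R}\,\phi_S(v).
\end{aligned}
\end{equation}
For any such expansions,
\begin{equation}\label{eq:solution}
B^{(g)}=A^{(g)}+\sum_{R\neq\epsilon,\,k}\lambda_{R,k}\,\tau_{R,k},\qquad
\Gamma^{(g)}=B^{(g)}+\sum_{R,S}\mu_{R,S}\,\tau_{R,S}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce}, $\ord B^{(g)}$ and $\ord\Gamma^{(g)}$ are polynomials with non-negative integer coefficients in $X,Y,Z_\wdot,Z_\bdot,w$ and the $f$- and $g$-type indeterminates. Their total degree in $Y,Z_\wdot,Z_\bdot$ is at most $4g+1$, and no $Z_\theta$ occurs in $\ord B^{(g)}$. The only non-zero derivatives of $X,Y,Z_\theta$ with respect to the $f_{(S)}$ are
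\begin{equation}\label{eq:derivatives}
\frac{\partial X}{\partial f_{(\wdot)}}=X^2,\qquad
\frac{\partial Y}{\partial f_{(\bdot)}}=Y^2,\qquad
\frac{\partial Z_\theta}{\partial f_{(\theta)}}=w_\theta Z_\theta^2 .
\end{equation}
So the four operators preserve polynomials with non-negative integer coefficients, and a join raises the degree by at most one. Collecting terms gives \eqref{eq:expand} with $k,\ell(S)\leq4g$. The definition of $J'$ shows that $R\neq\epsilon$ in the first line. The left sides count dipoles of genus $g$, so \eqref{eq:euler} gives $\ell(R)\leq2g$.

Since $A$ is a multiple of $g_\bdot$, we have $C'A=0$. Taking the coefficient of $u^{2g}$ in Theorem \ref{thm:pde} therefore gives
\begin{align*}
\Big(\frac{\partial}{\partial y}-C'\Big)\big(B^{(g)}-A^{(g)}\big)&=J'B^{(g-1)},\\
\Big(\frac{\partial}{\partial v}-C''\Big)\big(\Gamma^{(g)}-B^{(g)}\big)&=J''\Gamma^{(g-1)}+C''B^{(g)}.
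\end{align*}
The two differences vanish at $y=0$ and at $v=0$, respectively. The two sums in \eqref{eq:solution} satisfy the same equations and initial conditions, so uniqueness gives \eqref{eq:solution}.
\end{proof}

The recursion is explicit. One computes \eqref{eq:expand} with \eqref{eq:derivatives} and replaces each $g_{\bdot R}\phi$ by the corresponding $\tau$, first for $B^{(g)}$ and then for $\Gamma^{(g)}$. Theorem \ref{thm:tau} returns the result to polynomial form for the next step. This completes the proof of the theorem of Jackson and Sloss.

For the unrefined series, \eqref{eq:Phi} and \eqref{eq:reduced} give a formula that needs no recursion.

\begin{cor}
With $E$ running over the reduced dipoles of genus $g$,
\[
[u^{2g}]\Phi=\sum_E\Big(\frac{st}{1-st}\Big)^{a+1}\Big(\frac{rst}{1-rst}\Big)^{b}\Big(\frac{t}{1-t}\Big)^{c}\Big(\frac{rt}{1-rt}\Big)^{d+1}.
\]
\end{cor}

\section{The Solution for the Torus}
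\label{sec:torus}

We illustrate one step of the recursion. The only reduced planar dipole has two edges, so
\[
\ord B^{(0)}=g_\bdot f_{(\wdot)}X,\qquad
\ord\Gamma^{(0)}=\frac{g_\bdot f_{(\wdot)}X}{1-vwf_{(\bdot)}}.
\]
Put $X_1=x/(1-xf_{(\wdot)})^2$. Then $J'\ord B^{(0)}=g_{\bdot\bdot\wdot}X_1$, and we obtain
\begin{align*}
\ord B^{(1)}&=\ord A^{(1)}+X_1\big(Yg_{\bdot\bdot\wdot}+Y^2g_{\bdot\bdot}f_{(\bdot\wdot)}\big),\\
J''\ord\Gamma^{(0)}&=\frac{g_{\bdot\wdot\wdot}X_1}{1-vwf_{(\bdot)}}
+\frac{vw^2g_{\bdot\bdot\bdot}f_{(\wdot)}X}{(1-vwf_{(\bdot)})^2}.
\end{align*}
By Theorem \ref{thm:pde}, $\ord\Gamma^{(1)}=\sum_{m\geq0}(vC'')^m\big(\ord B^{(1)}+vJ''\ord\Gamma^{(0)}\big)$. In \eqref{eq:tau2}, each letter of $R\bdot$ after the first may or may not begin a part, so
\[
\Big\langle\sum_{m\geq0}(vC'')^mg_{\bdot R}\Big\rangle=\prod_{\text{letters }\theta\text{ of }R\bdot}\frac1{1-vw_\theta}.
\]
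There are $\binom{n+1}{4}$ rooted loopless two-vertex maps with $n$ edges in the torus \cite[(3.2)]{CFH}, so $\langle\ord A^{(1)}\rangle=x^3/(1-x)^5$. Hence
\begin{align*}
\langle\ord\Gamma^{(1)}\rangle={}&\frac{x^3}{(1-x)^5(1-vw)}+\frac{x(vw)^2}{(1-x)(1-vw)^5}\\
&+\frac{x}{(1-x)^2(1-vw)^2}\left(\frac{y}{(1-y)(1-v)}+\frac{y^2}{(1-y)^2}+\frac{v}{(1-v)^2}\right).
\end{align*}
Extracting the coefficient of $x^{a+1}y^bv^{c+d}w^d$ gives the following.

\begin{cor}
The number of dipoles in the torus with $a,b,c,d$ edges of the four types is
\[
\begin{cases}
\binom{a+2}{4}+\binom{d+2}{4}&\text{if }b=c=0,\\[2pt]
(a+1)(d+1)(b+c)&\text{if exactly one of $b$ and $c$ is zero},\\[2pt]
(a+1)(d+1)&\text{if }b,c\geq1.
\end{cases}
\]
\end{cor}

The count printed in \cite[Section 4.1]{JS} also includes terms from $A^{(1)}$ when $b\geq1$ and $c=0$. Since $A^{(1)}$ is free of $y$, such terms belong only to the case $b=0$.

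\appendix
\section{The initial condition in closed form}
\label{app}

Lemma \ref{lem:reduce} gives each $A^{(g)}$, which is all that the recursion needs. Jackson and Sloss also record a closed form for $A$, obtained from characters. It is equivalent to the following formula of Boccara \cite{Boccara}. For completeness we derive it from Lemma \ref{lem:insert}, whose proof does not use the marked edges. We claim no novelty for this induction.

Put $\Delta_k=\xi^k-(\xi-1)^k$, and let $\Delta_\pi$ be the product of the $\Delta_k$ over the cycle lengths $k$ of a permutation $\pi$.

\begin{lemma}
For $\pi\in\mathfrak S_n$, the number of pairs $(\sigma,\kappa)$ of full cycles with $\sigma^{-1}\kappa=\pi$ is $(n-1)!\int_0^1\Delta_\pi\,d\xi$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. For $n\geq2$, fix a point $e$, let $l$ be the length of its cycle, and write $\Delta_\pi=\Delta_lF$. Delete $e$ from $\sigma$ and $\kappa$, and read Lemma \ref{lem:insert} backwards. Undoing a cut merges the rest of the cycle of $e$ with another cycle, of length $k$, in one of $k$ ways. Undoing a join splits it into cycles of positive lengths $i$ and $j$ with $i+j=l-1$. By induction, the required number is $(n-2)!\int_0^1I\,d\xi$, where
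\[
I=\sum_k k\,\Delta_{k+l-1}\frac{F}{\Delta_k}+F\sum_{i+j=l-1}\Delta_i\Delta_j .
\]
The first sum has one term for each cycle not containing $e$. In the second we may allow $i,j\geq0$, since $\Delta_0=0$.

Let $H=\xi(\xi-1)\Delta_{l-1}=\Delta_{l+1}-\xi^l-(\xi-1)^l$, and let a prime denote $d/d\xi$. Expanding the products gives
\begin{align*}
k\,\Delta_{k+l-1}&=k\,\Delta_l\Delta_k-H\Delta_k',\\
\sum_{i+j=l-1}\Delta_i\Delta_j&=l\big(\xi^{l-1}+(\xi-1)^{l-1}\big)-2\Delta_l=(l-1)\Delta_l-H'.
\end{align*}
Since $l-1+\sum k=n-1$, it follows that $I=(n-1)\Delta_\pi-(HF)'$. The last term integrates to zero because $H(0)=H(1)=0$.
\end{proof}

In a dipole counted by $A$ we have $\sigma(e_0)=\kappa(e_0)=e_1$. Deleting $e_0$ removes the factor $g_\bdot$ and leaves an arbitrary pair of full cycles on $n=a+1$ white edges, rooted at $e_1$. The edges other than $e_1$ can be labelled in $(n-1)!$ ways. The lemma and the exponential formula for permutations therefore give
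\[
A=g_\bdot\int_0^1\left(\exp\Big(\sum_{k\geq1}\frac{x^ku^{k-1}}{k}\,f_{(\wdot^k)}\,\Delta_k\Big)-1\right)d\xi .
\]
This is the expression for $A$ in \cite[Lemma 2.5]{JS}, with its integral transform written out.

\end{document}
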